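# Topological entropy is the limiting Teichmüller drift of typical braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectories of $n$ independent random points under a surface diffeomorphism, or under a stationary random sequence of diffeomorphisms, form an infinite braid. This braid is a stationary random walk on the mapping class group of the punctured surface. We prove that, for smooth chaotic systems, its Teichmüller drift converges to the topological entropy of the system as $n\to\infty$. This convergence was observed numerically in topological fluid dynamics, and Budišić and Thiffeault asked for a theorem explaining it.

## 1. Introduction

### Setting

Let $S$ be a compact connected oriented Riemannian surface, and let $(\Omega,\mathbb P,\theta)$ be an invertible ergodic standard probability system. A *$C^r$ system* is a measurable family $(f_\omega)$ of orientation-preserving diffeomorphisms of $S$ with $\log^+\|f_\omega^{\pm1}\|_{C^r}\in L^1(\mathbb P)$. It is $C^\infty$ if this holds for every $r$. If $S$ has boundary, we assume that the system is the restriction of one on a closed surface. A single diffeomorphism is the case where $\Omega$ is a point.

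Write $f^T_\omega=f_{\theta^{T-1}\omega}\cdots f_\omega$ and $F(\omega,z)=(\theta\omega,f_\omega z)$. The topological entropy is the almost surely constant quantity
$$h_{\rm top}=\lim_{r\to0}\limsup_{T\to\infty}\tfrac1T\log N_\omega(T,r),$$
where $N_\omega(T,r)$ is the maximal size of a $(T,r)$-separated set.

An *invariant family* is a measurable family of probability measures with $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$. The main example is area for an incompressible flow. The *$n$-point motion* is the diagonal action on $\Omega\times S^n$, with fibre measures $\mu_\omega^n$.

Let $x=(x_1,\dots,x_n)$ be distinct interior points, and let $\gamma$ be a simple closed curve avoiding them. Let $\ell_T(\gamma)$ be the infimal length in the free homotopy class of $f^T_\omega\gamma$ in $S\setminus f^T_\omega x$. This is the length of a rubber band caught on the moving points. The *braiding exponent* is
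$$\beta_n(\omega,x)=\sup_\gamma\ \limsup_{T\to\infty}\tfrac1T\log^+\ell_T(\gamma).$$
It cannot decrease when points are added. If $S$ is closed and $S\setminus x$ is hyperbolic, it is almost surely the drift of the braid in the Teichmüller metric (Proposition 9).

### Previous work

By Bers and Thurston, the least entropy in a pseudo-Anosov class equals its Teichmüller translation length [FLP]. Karlsson [Kar] and Masai [Ma] proved the random version on closed surfaces of genus at least two. For a non-elementary random walk with finite first moment, the drift equals both the growth rate of curves and the *least* entropy among all choices of representatives. This is the case $n=0$. It does not determine the entropy of a given system, and the drift vanishes whenever the maps are isotopic to the identity, as for a fluid flow.

For a single diffeomorphism, Katok's horseshoes [Ka] imply that the entropy is approximated by the braids of *specially chosen periodic orbits*; see Boyland [Bo] and Meiwes [Me].

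Braids of *typical* orbits were studied by Gambaudo and Pécou [GP], and Thiffeault [Th] proposed using them to measure chaos. Their exponent is a lower bound for the stretching rate of material lines, and Thiffeault and Finn [TF] asked how sharp it is. Numerical experiments on the torus [FT] and the disk [BT] indicate that $\beta_n\to h_{\rm top}$ for mixing flows. On how tightly braids approximate the entropy, Budišić and Thiffeault [BT] write: "A theorem in this direction would be invaluable". I know of no earlier such theorem.

### Results

**Theorem A.** *Consider a $C^\infty$ system and an invariant family $\mu$ with full support, positive fibre entropy and ergodic two-point motion. Then each $\beta_n$ is almost surely constant, and*
$$\lim_{n\to\infty}\beta_n=h_{\rm top}.$$
*The inequality $\lim\beta_n\ge h_{\rm top}$ holds for $C^2$ systems.*

For a single map, no ergodicity is needed.

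**Theorem B.** *Let $f$ be an orientation-preserving $C^\infty$ diffeomorphism of a closed surface. Let $\mu$ be a non-atomic invariant probability measure of full support, and let $x_1,x_2,\dots$ be independent with law $\mu$.*

1. *If $f$ is topologically transitive and $h_\mu(f)>0$, then $\beta_n(x_1,\dots,x_n)\to h_{\rm top}(f)$ almost surely.*
2. *In general, let $\nu$ be an ergodic measure of positive entropy. Suppose that the positive-entropy ergodic components of $\mu$ that are homoclinically related to $\nu$ have positive total weight. Then $\lim\beta_n\ge h_\nu(f)$ almost surely.*

Thus orbits that are typical for area recover the topological entropy, although the entropy of area is in general smaller. For area, positive entropy is equivalent to a positive Lyapunov exponent, by Pesin's formula. Theorem A applies, for example, to Pierrehumbert's random sine flow, by [BCG]. Theorem B(2) allows elliptic islands.

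The proof uses the positivity of the metric entropy, and I do not know whether this hypothesis can be removed. No rate in $n$ is obtained.

### Idea of the proof

While the points are dense, a taut loop crossing a horseshoe grows at the rate of the horseshoe. But $n$ is fixed before $T\to\infty$, so the points fail to be dense infinitely often. A single such episode could put the loop in a contracting position and cancel an arbitrarily long history of growth.

We rule this out by sliding one point along its unstable or stable manifold. Two well-separated positions cannot both be bad (Lemma 3), and positive entropy supplies many positions. This lets us carry the accumulated growth across the bad episodes without loss (Lemma 7). Resampling to prevent cancellation is in the spirit of Gouëzel's pivoting [Go].

## 2. Topology

### Horseshoes

A *box* is a smoothly embedded copy of $[-4,4]^2$ in the interior of $S$. Put $B=[-3,3]^2$.

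A *horizontal crossing* is a path in $[-2,2]^2$ joining its left and right sides. A *strong horizontal crossing* is a path in $[-3,3]\times[-1,1]$ joining its left and right sides. Vertical crossings are defined by exchanging the coordinates. Every horizontal crossing meets every vertical crossing.

A *vertical strip* is the part of $B$ between two disjoint graphs over the second coordinate, both contained in $[-1,1]\times[-3,3]$. Horizontal strips are defined symmetrically. A homeomorphism $g$ *has $K$ branches* if it maps $K$ disjoint vertical strips onto horizontal strips, sending the two bounding graphs of each into the left and right sides of $B$.

Let $g_t$ be a sequence of maps with $K_t\ge3$ branches, where $g_t$ goes from time $t$ to time $t+1$. Let $Z_t$ be the set of points of $\operatorname{int}B$ lying strictly between two vertical strips of $g_t$ and strictly between two horizontal strips of $g_{t-1}$. It is open and non-empty. A *passage at time $t$* is a path with one end in $Z_t$ and the other outside $B$. We have:

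**(H1)** The $g_t$-image of a horizontal crossing contains $K_t$ disjoint strong horizontal crossings. The same holds for $g_t^{-1}$ and vertical crossings.

**(H2)** If $\sigma$ is a passage at time $t$, then $g_t\sigma$ contains a strong horizontal crossing or $g_{t-1}^{-1}\sigma$ contains a strong vertical crossing.

For (H2), follow $\sigma$ from $Z_t$ until it first reaches $\partial B$. By then it has crossed a vertical or a horizontal strip.

Fix $\varepsilon_0>0$ so small that moving a point of $B$ by at most $10\varepsilon_0$ changes each coordinate by less than $1/10$.

### Tightening

Let $Q$ be a finite set of interior points. A *curve rel $Q$* is either an essential non-peripheral simple closed curve in $S\setminus Q$, or a finite disjoint union of simple arcs, each joining two distinct points of $Q$ and otherwise avoiding $Q$.

An *$\varepsilon$-structure* is a complete finite-area hyperbolic metric on $\operatorname{int}S\setminus Q$, together with a geodesic ideal triangulation whose triangles have diameter less than $\varepsilon$ in $S$. All distances refer to the Riemannian metric of $S$. The hyperbolic metric serves only to select representatives of curves.

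Every sufficiently dense $Q$ has an $\varepsilon$-structure. Take a fine triangulation and move its vertices to points of $Q$ by a small homeomorphism. Perturb the edges off the other points of $Q$, subdivide at those points, and glue ideal triangles with zero shear. A boundary circle counts as a puncture; the cells along it are small quadrilaterals with one side on $\partial S$.

**Lemma 1.** *Let $c$ be a curve that is geodesic in an $\varepsilon$-structure, and let $c'$ be homotopic to it.*

(a) *The curve $c$ lies within $\varepsilon$ of $c'$. Given non-overlapping subpaths $\sigma_k$ of $c$, there are non-overlapping subpaths $\sigma'_k$ of $c'$ whose endpoints are within $\varepsilon$ of those of $\sigma_k$.*

(b) *If $c'$ is geodesic in another $\varepsilon$-structure, then $\sigma_k'$ can be taken to lie within $2\varepsilon$ of $\sigma_k$.*

*Proof.* Treat each component separately. A component that is an edge has diameter less than $\varepsilon$, and the claim is trivial for it. Otherwise, a lift of $c$ to the universal cover runs through a sequence of triangles $T_i$, and each edge $T_{i-1}\cap T_i$ separates its two ends. The corresponding lift of $c'$ meets all these edges. The first hitting times increase with $i$, and they are equivariant when $c$ is closed. If $\sigma_k$ runs from $T_p$ to $T_q$, take $\sigma'_k$ between the hitting times associated with these two triangles. This proves (a).

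In (b), $\sigma'_k$ is a geodesic segment in the universal cover. Every path with the same endpoints meets each closed triangle of the second structure that $\sigma'_k$ traverses. Apply this to $\sigma_k$, prolonged inside $T_p$ and $T_q$. ∎

Now let $Q_{t+1}=g_tQ_t$, and transport curves by the maps $g_t$. Fix $\varepsilon\le\varepsilon_0$, and choose an $\varepsilon$-structure for each $Q_t$ that has one. Let $H_t(c)$ and $V_t(c)$ be the maximal numbers of non-overlapping horizontal and vertical crossings on the geodesic representative of $c$ at time $t$.

Call step $t$ *fine* if $Q_t$ and $Q_{t+1}$ have $\varepsilon$-structures and $\varepsilon\operatorname{Lip}(g_t^{\pm1})\le\varepsilon_0$.

**Lemma 2.**

(a) *If step $t$ is fine, then $H_{t+1}(c)\ge K_tH_t(c)$ and $V_t(c)\ge K_tV_{t+1}(c)$.*

(b) *If steps $t-1$ and $t$ are fine and the geodesic of $c$ has $n$ non-overlapping passages at time $t$, then $H_{t+1}(c)+V_{t-1}(c)\ge n$.*

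(c) *For a closed curve, $H_t(\gamma)\le C\ell_t(\gamma)$, where $C$ depends only on the box.*

*Proof.* In a fine step, the image of a geodesic under $g_t^{\pm1}$ is geodesic for the image structure, which is an $\varepsilon_0$-structure. By Lemma 1(b), its non-overlapping strong crossings yield non-overlapping crossings of the geodesic in the chosen structure. So (a) and (b) follow from (H1) and (H2). Part (c) follows from Lemma 1(a). ∎

### Two positions of a puncture

**Lemma 3.** *Let $\alpha$ be a compact embedded $C^1$ arc in $\operatorname{int}S$. There is $\rho(\alpha)>0$ with the following property. Let $Q$ be a finite $\rho(\alpha)$-dense set disjoint from $\alpha$, and let $c$ be a curve rel $Q$ disjoint from $\alpha$. Suppose that the subarc between two points $y,y'\in\alpha$ contains two disjoint strong horizontal crossings. Then the geodesics of $c$ rel $Q\cup\{y\}$ and rel $Q\cup\{y'\}$, in arbitrary $\varepsilon_0$-structures, cannot both contain a vertical crossing.*

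*The same holds with "horizontal" and "vertical" exchanged.*

*Proof.* Take a closed rectangle $\Sigma=J\times[-1,1]$ with $\alpha\subset\operatorname{int}J\times\{0\}$, whose transversals $\{s\}\times[-1,1]$ have diameter less than $\varepsilon_0$. Triangulate $S$ with mesh less than $\varepsilon_0$, with $\Sigma$ as a subcomplex and no vertex on $\alpha$. If $Q$ is dense enough, a small homeomorphism fixing $\alpha$ moves the vertices into $Q$ and preserves these bounds. The construction above then gives $\varepsilon_0$-structures for $Q\cup\{y\}$ and $Q\cup\{y'\}$ in which $\partial\Sigma$ is the same geodesic polygon. Let $c_y$ and $c_{y'}$ be the geodesics of $c$ in these structures.

Orient $J$ so that $y$, the two strong crossings $\alpha_1,\alpha_2$, and $y'$ occur in this order from left to right. Let $\Sigma_i$ be the part of $\Sigma$ over $\alpha_i$. Suppose that the conclusion fails.

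By Lemma 1(b), $c_y$ has a subpath $v$ in $[-2.1,2.1]^2$ running from height at most $-1.9$ to height at least $1.9$. This path has odd intersection number with $\alpha_1$. Its ends lie outside $\Sigma_1$, and it misses the two end transversals of $\Sigma_1$. So some component $a_1$ of $v\cap\Sigma_1$ joins the two long sides of $\Sigma$. It is a component of $c_y\cap\Sigma$, it ends on edges of $\partial\Sigma$ lying over $\alpha_1$, and it has $y$ on its left.

In the same way, $c_{y'}\cap\Sigma$ has a component that joins the long sides, ends on edges over $\alpha_2$, and has $y'$ on its right.

Let $h$ be a homeomorphism taking $y'$ to $y$, supported in a thin disk around $\alpha$ that misses $c\cup Q\cup\partial\Sigma$. Since $h(c)=c$, the curves $h(c_{y'})$ and $c_y$ are isotopic rel $Q\cup\{y\}$. Both are in minimal position with respect to the edges of $\partial\Sigma$. By uniqueness of minimal position [FLP, Exposé 3], the isotopy can be chosen to preserve each of these edges.

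Hence $c_y\cap\Sigma$ also has a component $a_2$ that joins the long sides, ends on edges over $\alpha_2$, and has $y$ on its right. The arcs $a_1$ and $a_2$ are disjoint, so $a_1$ lies to the left of $a_2$. But $y$ is to the left of $a_1$ and to the right of $a_2$, a contradiction. ∎

The same $\Sigma$ works for all arcs $C^1$-close to $\alpha$, so $\rho$ can be chosen measurably. The $\varepsilon$-structures can also be chosen measurably in $Q$, because each one persists under small motions of $Q$.

## 3. Pesin theory

We use the following standard facts about $C^2$ systems.

**(P1)** $h_{\rm top}$ is the supremum of the fibre entropies of the ergodic invariant families [KL].

**(P2)** If $\nu$ is ergodic with fibre entropy $h_\nu$, then its Bowen balls satisfy, almost surely [Zh],
$$\lim_{r\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu_\omega(B_{\omega,n}(z,r))=h_\nu.$$

**(P3)** Let $\lambda$ be ergodic with positive fibre entropy. Then it has one positive and one negative Lyapunov exponent [BB], and hence Pesin charts and stable and unstable curves $W^s,W^u$. There is a measurable family of partitions $\xi^u_\omega$ of $S$ with the following properties, almost surely [LY, QX, BRH].

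- The atom $\xi^u_\omega(y)$ contains a neighbourhood of $y$ in $W^u_\omega(y)$. It is contained in a compact arc $J^u_\omega(y)\subset W^u_\omega(y)$.
- The partitions $\xi^u_t=(f^t_\omega)^{-1}\xi^u_{\theta^t\omega}$ increase to the partition into points as $t\to\infty$.
- The conditional measures of $\lambda_\omega$ on the atoms are non-atomic.

Reversing time gives $\xi^s$ and $J^s$. The backward images of a compact unstable arc have lengths tending to zero, and so do the forward images of a compact stable arc.

We also note a consequence of recurrence.

**(P4)** Let $y$ have law $\lambda$ as in (P3), and let $x$ have any invariant law, independently of $y$ given $\omega$. Then almost surely $x\notin W^s(y)\cup W^u(y)$.

Indeed $x\ne y$ almost surely. By Poincaré recurrence, their distance does not tend to zero in either direction of time.

The next lemma is a random form of Katok's theorem. An auxiliary orbit selects the return times.

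**Lemma 4.** *Let $\nu$ be an ergodic invariant family with $h_\nu>\kappa>0$. There are a box and a set $A\subset\Omega\times S$ of positive $\nu$-measure with the following property. If $a=(\omega,z)\in A$ has first return time $\tau(a)$ to $A$, then $g_a=f_\omega^{\tau(a)}$ has $K(a)\ge\max(5,e^{\kappa\tau(a)})$ branches.*

*Proof.* The boundary carries no entropy, so $\nu$ gives it no mass. Fix $\kappa<\kappa'<h_\nu$. By (P2) there are $r$, $n_0$ and a set of positive measure on which $\nu_\omega(B_{\omega,n}(z,r))\le e^{-\kappa'n}$ for all $n\ge n_0$. After increasing $n_0$, we can find a positive-measure subset $\Lambda$ and a box such that:

$(*)$ If $u=(\omega,z)$ and $F^nu$ lie in $\Lambda$ and $n\ge n_0$, then $f^n_\omega$ has a branch whose vertical strip contains $z$. The images of this strip at times $0,\dots,n$ have diameter less than $r/2$.

This is the graph-transform step of Katok's construction [KM, §§S.4–S.5]. It involves only one orbit segment, so it applies to random compositions. We recall the argument.

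In the Pesin charts $\Psi_u$, each map is $C^1$-close to a diagonal matrix that expands the first coordinate and contracts the second by a factor at least $e^\chi$. The chart radii $q(u)$ vary along orbits at a rate much smaller than $\chi$. Choose $\Lambda$ so that $q\ge q_0$ on it and so that, for some $s\ll\min(q_0,r)$, the charts $v\mapsto\Psi_u(sv)$, $u\in\Lambda$, are all $C^1$-close to one of them. That chart is the box.

Pull back the left and right sides of $B$ through the charts along the orbit. This gives two nearly vertical graphs, on either side of $z$ and exponentially close to it. The $k$-th image of the strip between them lies within $O(se^{-\chi\min(k,n-k)/2})$ of the centre of the $k$-th chart, so it stays in the charts. The $n$-th image is a horizontal strip. This gives $(*)$.

Let $\Lambda_n(\omega)=\{z:(\omega,z)\in\Lambda\cap F^{-n}\Lambda\}$. For $n\ge n_0$, a maximal $(n,r)$-separated subset of it has at least $e^{\kappa'n}\nu_\omega(\Lambda_n(\omega))$ points. By $(*)$, the strips through these points are disjoint. The set
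$$E_n=\{(\omega,z):z\in\Lambda_n(\omega),\ \nu_\omega(\Lambda_n(\omega))<n^{-2}\}$$
has measure at most $n^{-2}$. Take $n_1\ge n_0$ so large that $\Lambda\setminus\bigcup_{n\ge n_1}E_n$ has positive measure and $n^{-2}e^{\kappa'n}\ge\max(5,e^{\kappa n})$ for all $n\ge n_1$. Since $\nu$ is aperiodic, this set has a positive-measure subset $A$ whose return times are all at least $n_1$. ∎

## 4. The main estimate

In this section $(g_a)$ is a $C^2$ system over an ergodic base $(A,\vartheta)$, and $g_a$ has $K(a)\ge3$ branches in a fixed box. We use the notation of §2 with $g_t=g_{\vartheta^ta}$, and write $Z_a$ for $Z_0$. Let $\mu$ be a non-atomic invariant family of full support. Let $\lambda$ be an ergodic invariant family of positive fibre entropy. We make two assumptions.

**(C)** For a set of $(a,y)$ of positive $\lambda$-measure, some compact arc of $W^u_a(y)$ has a forward image containing a horizontal crossing. The same holds for stable arcs, backward images and vertical crossings.

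**(R)** For every $\eta>0$ there are open disks $U,U'$, a number $\varepsilon_1>0$, a set $A'\subset A$ and an invariant family $\pi_a\ll\mu_a^4$ of probability measures on $S^4$ with two properties. First, for $a\in A'$, the $\varepsilon_1$-neighbourhoods $\hat U,\hat U'$ of the disks satisfy
$$\hat U\subset Z_a,\qquad \hat U'\cap B=\emptyset,\qquad \lambda_a(\hat U\cup\hat U')<\eta.$$
Second, the forward orbit of $\pi$-almost every $(a,y_1,y_2,y_3,y_4)$ has times $t$ of both the following kinds:

- *test times*, at which $\vartheta^ta\in A'$, $y_1,y_2\in U$ and $y_3,y_4\in U'$;
- *passage times*, at which $y_1,y_3\in Z_t$ and $y_2,y_4\notin B$.

**Proposition 5.** *Assume (C) and (R), and let $0<\kappa<\int\log K$. For some $n$, a configuration with law $\lambda_a\times\mu_a^{n-1}$ has braiding exponent greater than $\kappa$ with positive probability.*

The proof occupies the rest of this section. Choose $k_*$ with $\int\min(\log K,k_*)>\kappa$. Let $\eta>0$ be small, and take the data given by (R). Constants in $O(\cdot)$ are absolute.

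Given $a$, choose independently:

- a *special point* $y$ with law $\lambda_a$;
- a quadruple $(y_1,\dots,y_4)$ with law $\pi_a$;
- $m$ further points with law $\mu_a$.

Let $Q_t$ be the set of all $m+5$ points at time $t$. The *environment* consists of $a$ and all the points except $y$. We use the same name for a point or a set and for its images at other times. The arcs of (P3) through $y$ at time $b$ are written $J^u_b(y)$ and $J^s_b(y)$.

### Step 1. Every small unstable arc reaches the horseshoe

*For almost every $(a,y)$, each one-sided neighbourhood of $y$ in $W^u_a(y)$ contains two disjoint strong horizontal crossings at all large times.*

By (C) and Egorov's theorem, there is a positive-measure set of points, each lying on an unstable arc that acquires a horizontal crossing, such that the backward images of these arcs shrink uniformly. Almost every orbit visits this set infinitely often. Pulling the arcs back, we see that every neighbourhood in $W^u$ of almost every point acquires a crossing.

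The conditional measures on unstable arcs are non-atomic. So almost every $y$ is a limit of such points from both sides, and (H1) gives the claim. The symmetric statement holds for stable arcs.

### Step 2. Good blocks

Let $N\le M$ be integers, and put $s_j=(4j+2)M$ for $j\ge0$. *Block $j$* is the time interval $[s_j-2M,s_j+2M]$. Call it *good* if the following four conditions hold.

**(G1)** All its steps are fine.

**(G2)** There are a test time in $(s_j-M,s_j)$ and a passage time in $(s_j,s_j+M)$. At the first such test time $t_j$, we have $y\notin\hat U\cup\hat U'$.

**(G3)** Let $b=s_j-2M$, and let $\alpha$ be the image of $J^u_b(y)$ at time $s_j-M$. Then:

1. $\lambda_a\big(\xi^u_{b+N}(y)\mid\xi^u_b(y)\big)\le\eta$;
2. along $\alpha$, two disjoint strong horizontal crossings lie between $y$ and any point of $\xi^u_b(y)\setminus\xi^u_{b+N}(y)$;
3. at time $s_j-M$ the points of the environment miss $\alpha$ and are $\rho(\alpha)$-dense.

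**(G4)** The time-reverse of (G3) holds. It uses $b=s_j+2M$, the partitions $\xi^s_b$ and $\xi^s_{b-N}$, the image of $J^s_b(y)$ at time $s_j+M$, and vertical crossings. In addition, $J^s_b(y)$ has diameter less than $\varepsilon_1$ at all times $t\ge b+M$.

We choose the parameters in the following order, so that each listed requirement fails with probability at most $\eta$.

- Choose $N$ to obtain (G3.1) and its reverse. This is possible because the partitions increase to points and the conditional measures are non-atomic.
- Choose $M$ to obtain (G3.2) and its reverse, by Step 1. A large $M$ also gives the two times in (G2) and the diameter bound in (G4).
- Choose $\varepsilon<\min(\varepsilon_0,\varepsilon_1)$ to obtain the Lipschitz bounds in (G1).
- Choose $m$ to obtain the density needed in (G1), (G3.3) and (G4). Here we use full support. The disjointness in (G3.3) and (G4) is (P4).

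The time $t_j$ depends only on the environment, so by (R) the last condition in (G2) fails with probability at most $\eta$. By stationarity, for every $j$,
$$\Pr(\text{block }j\text{ is not good})=O(\eta).\tag{1}$$

### Step 3. Anti-concentration

We choose some curves, as measurable functions of the environment alone.

At time $0$, let $\gamma$ bound a disk containing $y_1,y_3$ but not $y_2,y_4$. We require that $\gamma$ miss the points of the environment and that $\lambda_a(\gamma)=0$.

At time $t_j$, let $\delta'_j\subset U$ be a simple arc from $y_1$ to $y_2$, and let $\delta''_j\subset U'$ be a simple arc from $y_3$ to $y_4$. They must miss the other points of the environment. Put $\delta_j=\delta_j'\cup\delta_j''$. If block $j$ is good, then $\delta_j$ also misses $y$.

**Lemma 6.**

(a) $\Pr\big(j\text{ is good and }V_{s_j-M}(\gamma)>0\big)\le\eta+o(1)$ *as $j\to\infty$.*

(b) *For every $I\subset\{0,\dots,j-1\}$,*
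$$\Pr\big(j\text{ is good, and each }i\in I\text{ is good with }H_{s_i+M}(\delta_j)>0\big)\le\eta^{|I|}.$$

*Proof.* (b) Fix the environment, and let $E$ be the set of $y$ for which the event occurs. Let $i\in I$ and $b_i=s_i+2M$. Suppose that $y,y'\in E$ lie in the same atom of $\xi^s_{b_i}$.

We have $t_j\ge b_i+M$. So at time $t_j$ the arc $J^s_{b_i}(y)$ has diameter less than $\varepsilon_1$, and it contains $y\notin\hat U\cup\hat U'$. It is therefore disjoint from $\delta_j$, at that time and hence at all times.

If $y'\notin\xi^s_{b_i-N}(y)$, then by (G4) we may apply Lemma 3 at time $s_i+M$, with $Q$ the points of the environment. It says that $H_{s_i+M}(\delta_j)$ cannot be positive for both $y$ and $y'$, a contradiction. Thus, within each atom of $\xi^s_{b_i}$, the set $E$ lies in a single atom of $\xi^s_{b_i-N}$. That atom has conditional measure at most $\eta$.

List $I$ as $i_1<i_2<\cdots$. We show by induction that $\lambda_a(E\mid\xi^s_{b_{i_l}})\le\eta^l$. For $l>1$, the partition $\xi^s_{b_{i_l}-N}$ is coarser than $\xi^s_{b_{i_{l-1}}}$. Hence $\lambda_a(E\mid\xi^s_{b_{i_l}-N})\le\eta^{l-1}$, and this is trivial for $l=1$. Averaging over an atom of $\xi^s_{b_{i_l}}$ gains a further factor $\eta$. This proves (b).

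(a) Let $b=s_j-2M$. By stationarity, the diameter of $J^u_b(y)$ at time $0$ tends to zero in probability as $j\to\infty$. Since $y\notin\gamma$ almost surely, this arc meets $\gamma$ with probability $o(1)$. Now consider the set of $y$ for which the event occurs and the arc misses $\gamma$. By Lemma 3 and (G3), this set meets each atom of $\xi^u_b$ in at most one atom of $\xi^u_{b+N}$, of conditional measure at most $\eta$. ∎

### Step 4. Jumping over bad times

Call $j$ *admissible* if it is good and $V_{s_j-M}(\gamma)=0$. The next lemma assumes nothing about the times between blocks $i$ and $j$.

**Lemma 7.** *Let $j$ be admissible. Then $H_{s_j}(\gamma)\ge1$. If moreover $i<j$ is good and $H_{s_i+M}(\delta_j)=0$, then*
$$H_{s_j}(\gamma)\ge H_{s_i}(\gamma).$$

*Proof.* Make $\gamma,\delta'_j,\delta''_j$ geodesic. Let $P$ be the maximal number of non-overlapping subpaths of $\gamma$ with one end on $\delta'_j$ and the other on $\delta''_j$. By uniqueness of minimal position, the cyclic sequence in which $\gamma$ meets the two disjoint arcs depends only on the isotopy classes. So $P$ is independent of the time and of the hyperbolic metric. Since $\gamma$ separates the endpoints of each arc, $P\ge1$.

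At time $t_j$, Lemma 1(a) places the geodesic $\delta'_j$ in $\hat U\subset Z_{t_j}$ and the geodesic $\delta''_j$ outside $B$. So $\gamma$ has $P$ non-overlapping passages at that time. Admissibility and Lemma 2(a) give $V_{t_j-1}(\gamma)=0$. By Lemma 2,
$$H_{s_j}(\gamma)\ge H_{t_j+1}(\gamma)\ge P.$$

Now let $r\in(s_i,s_i+M)$ be a passage time. The arc $\delta'_j$ joins $y_1\in Z_r$ to $y_2\notin B$, so it has a passage at time $r$. Our hypothesis and Lemma 2(a) give $H_{r+1}(\delta'_j)=0$. Hence $V_{r-1}(\delta'_j)>0$ by Lemma 2(b), and so $V_{s_i}(\delta_j')>0$. The same holds for $\delta_j''$.

Every horizontal crossing of $\gamma$ at time $s_i$ therefore meets both arcs. So $P\ge H_{s_i}(\gamma)$. ∎

### Step 5. Counting

Fix a large $J$. We build a decreasing chain of admissible blocks, starting from the largest admissible $j_*<J$. The chain is empty if there is no such block. From $j$, move to $j-1$ if that block is admissible. Otherwise move to the largest admissible $i<j$ with $H_{s_i+M}(\delta_j)=0$, and stop if there is none.

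Call a step $t\in[0,4MJ)$ *used* if $s_{j-1}\le t<s_j$ with both $j-1$ and $j$ on the chain. For a non-empty chain, Lemmas 2(a) and 7 give
$$\log H_{s_{j_*}}(\gamma)\ge\sum_{t\text{ used}}\log K_t.\tag{2}$$

The blocks of $[0,J)$ that are off the chain form maximal intervals. An interval ending at $J-1$ contains only inadmissible blocks. Any other interval is $[j-L,j)$ with $j$ on the chain. Each block $i$ in it is either inadmissible, or good with $H_{s_i+M}(\delta_j)>0$.

Consider the intervals in which at least half the blocks are inadmissible. Their total length is at most twice the number of inadmissible blocks. By (1) and Lemma 6(a), its expectation is $O(\eta)J+o(J)$.

For given $j$ and $L$, the probability that $[j-L,j)$ is one of the remaining intervals is at most $2^L\eta^{L/2}$, by Lemma 6(b). So the remaining intervals have expected total length at most
$$J\sum_{L\ge1}L(2\sqrt\eta)^L=O(\sqrt\eta)J.$$

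The expected proportion of unused steps is therefore $O(\sqrt\eta)+o(1)$. The random variables
$$Y_J=\frac1{4MJ}\sum_{t\text{ used}}\min(\log K_t,k_*)$$
lie in $[0,k_*]$. If $\eta$ was chosen small enough, they satisfy
$$\liminf_{J\to\infty}\mathbb E\,Y_J\ge\int\min(\log K,k_*)-O(k_*\sqrt\eta)>\kappa.$$
By the reverse Fatou lemma, $\limsup Y_J>\kappa$ with positive probability. On this event, (2) and Lemma 2(c) give $\limsup_t\frac1t\log\ell_t(\gamma)>\kappa$. Since $\pi_a\ll\mu_a^4$, this proves Proposition 5 with $n=m+5$. ∎

## 5. The lower bound in Theorem A

Ergodicity of the two-point motion means that $(\Omega\times S,\mu)$ is a relatively weakly mixing extension of $\Omega$. Its relative product with any ergodic extension of $\Omega$ is then ergodic [Fu, Ch. 6]. By induction, all $n$-point motions are ergodic, over $\Omega$ and over every ergodic extension of $\Omega$. In particular the invariant function $\beta_n$ is constant. By (P3) the measures $\mu_\omega$ are non-atomic. They give no mass to the invariant set $\partial S$.

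Let $0<\kappa<h_{\rm top}$. By (P1), choose an ergodic $\nu$ with $h_\nu>\kappa$, and apply Lemma 4. Consider the system $(g_a)$ over the first return map of $A$, with the normalized measure. By Kac's formula it is a $C^2$ system. The family $\mu$, lifted to $A$, has ergodic $n$-point motions, and it has positive fibre entropy by Abramov's formula. We check the assumptions of §4 with $\lambda=\mu$.

**Verification of (R).** For each $a$ there are suitable $U,U',\varepsilon_1$ in a fixed countable family, because $Z_a$ is open and $\mu_a$ is non-atomic. So one choice works on a set $A'$ of positive measure. Take $\pi=\mu^4$. Test times and passage times occur infinitely often, by full support and ergodicity.

**Verification of (C).** We use a quadrilateral with stable and unstable sides, a device taken from [BCS]. Suppose that, for almost every $(a,y)$, no compact arc of $W^u_a(y)$ acquires a horizontal crossing.

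For a typical $a$, take a very small Pesin set of positive $\mu_a$-measure on which the Oseledets splitting is nearly constant. By (P4), it contains two typical points with distinct stable manifolds and distinct unstable manifolds. Their local stable and unstable manifolds bound a quadrilateral $D$.

Choose a typical quadruple with $y_1,y_3$ inside $D$ and $y_2,y_4$ outside. At each test time, $\partial D$ meets both of the connected sets $U$ and $U'$. So it has a passage at arbitrarily large times $t$.

A vertical crossing of $\partial D$ at time $t-1$ would give $3^{t-1}$ disjoint ones at time $0$, by (H1). This is impossible for large $t$. By (H2), $\partial D$ therefore acquires a horizontal crossing. By (H1), the number of its disjoint horizontal crossings then tends to infinity.

At most four of these crossings contain a corner, and the stable sides shrink to points. So an unstable side acquires a horizontal crossing, a contradiction. The statement for stable arcs is symmetric.

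**Conclusion.** We have $\int\log K\ge\kappa\int\tau$. Moreover $t$ steps of the induced system take time $t\int\tau+o(t)$. Proposition 5 therefore gives $\sup_n\beta_n\ge\kappa$. Letting $\kappa\to h_{\rm top}$ proves the lower bound. ∎

## 6. The lower bound in Theorem B

For ergodic hyperbolic measures, write $\lambda_1\to\lambda_2$ if $W^u(z_1)$ meets $W^s(z_2)$ transversally for all $z_1$ and $z_2$ in sets of positive $\lambda_1$- and $\lambda_2$-measure. Periodic orbits are regarded as measures. This relation is transitive, by the inclination lemma. Two measures are *homoclinically related* if it holds in both directions [BCS, §2].

For a transitive $C^\infty$ surface diffeomorphism, all ergodic measures of positive entropy are homoclinically related [BCS, Theorems 1 and 2]. By the variational principle, it therefore suffices to prove part (2).

Let $0<\kappa<h_\nu$. Apply Lemma 4 and fix one point of $A$. This gives an iterate $g=f^k$ with $K\ge\max(5,e^{\kappa k})$ branches. The branches are uniformly hyperbolic by construction. Each contains a saddle fixed point of $g$ whose local invariant manifolds are graphs across the box. These cross the local invariant manifolds of the points of $\Lambda$, so the $f$-orbit of the saddle is homoclinically related to $\nu$.

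Since $K\ge5$, some branch has neither its vertical nor its horizontal strip in an outermost position. Its fixed point $p$ lies in the set $Z=Z_t$ of §2.

Let $\lambda'$ be a positive-entropy ergodic component of $\mu$ that is related to $\nu$. Let $\lambda_0$ be one of its $g$-ergodic components, and put $\lambda_i=f^i_*\lambda_0$ for $i\in\mathbb Z/k\mathbb Z$. For the map $g$ we have $\lambda_i\to p\to\lambda_{i+d}$ for some $i$ and $d$. Applying powers of $f^d$ gives
$$\lambda_{i+d}\to\lambda_{i+2d}\to\cdots\to\lambda_i.$$
So $\lambda=\lambda_i$ is homoclinically related to $p$ under $g$. We apply §4 to $g$, $\mu$ and $\lambda$, over a one-point base.

**Verification of (C).** This follows from the inclination lemma, because $W^u(p)$ and $W^s(p)$ contain strong horizontal and vertical crossings respectively.

**Verification of (R).** Pick $q^+\in W^u(p)\setminus B$ and $q^-\in W^s(p)\setminus B$. Let $U$ and $U'$ be small disks around $p$ and $q^+$. For large $n$, the inclination lemma gives a point $w\notin B$ near $q^-$ with $g^nw\in U'$. For the quadruple
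$$(p,\ q^-,\ g^{-n}q^+,\ w),$$
time $0$ is a passage time and time $n$ is a test time. These conditions are open, so they hold on a set of positive $\mu^4$-measure. Let $\pi$ be the normalized restriction of $\mu^4$ to the union of the iterates of this set. Poincaré recurrence gives (R).

**Conclusion.** Let $\kappa'<\kappa$. By Proposition 5, for each $\lambda'$ as above, the event $\lim\beta_n>\kappa'$ for $f$ has positive $\lambda'\times\mu^{\mathbb N}$-measure. Integrating over $\lambda'$ gives $\mu^n\{\beta_n>\kappa'\}>0$ for some $n$.

Split the sequence $(x_i)$ into disjoint $n$-tuples. They are independent, so almost surely one of them has exponent greater than $\kappa'$. By monotonicity, $\lim\beta_n>\kappa'$ almost surely. Now let $\kappa'\to h_\nu$. ∎

## 7. The upper bound and the Teichmüller drift

The upper bounds in Theorems A and B(1) follow from Yomdin's theorem [Yo]; see [KY] for random maps. We include the deduction in our setting.

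**Proposition 8.** *For a $C^\infty$ system and almost every $\omega$, every smooth curve $\gamma$ satisfies*
$$\limsup_{T\to\infty}\tfrac1T\log\operatorname{length}(f^T_\omega\gamma)\le h_{\rm top}.$$
*Hence $\beta_n\le h_{\rm top}$.*

*Proof.* Fix $r$. Call a parametrized arc *$\varepsilon$-small* if its derivatives of orders $1,\dots,r$ are at most $\varepsilon$ in a fixed finite atlas. Yomdin's reparametrization lemma [Yo, Gr] states the following. If $\sigma$ is $\varepsilon$-small and $h$ is smooth, then the part of $h\circ\sigma$ in a given $\varepsilon$-ball is covered by at most $C_rM_\varepsilon(h)^{1/r}$ reparametrized $\varepsilon$-small subarcs, where
$$M_\varepsilon(h)=\max\big(1,\ \max_{1\le s\le r}\varepsilon^{s-1}\|D^sh\|\big).$$

Apply this successively to the maps $f^k_{\theta^{jk}\omega}$, along each Bowen ball of a minimal cover of $S$. Use the ergodic theorem, and let $\varepsilon\to0$ by dominated convergence. The growth rate of length is then at most
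$$h_{\rm top}+\frac{C'_r}{k}+\frac1r\int\log^+\|Df_\omega\|\,d\mathbb P.$$
Let $k\to\infty$, and then $r\to\infty$. ∎

This completes the proofs of Theorems A and B.

Finally, suppose that $S$ is closed and $S\setminus x$ is hyperbolic. Let $d_T$ be the Teichmüller distance between $S\setminus x$ and the surface $S\setminus f^T_\omega x$, marked by $f_\omega^T$. Both carry the conformal structure of the Riemannian metric. The sequence $d_T$ is subadditive over the $n$-point motion, and $d_1$ is bounded by the logarithm of the dilatation of $f_\omega$. By Kingman's theorem, the drift $L_n=\lim d_T/T$ exists almost surely.

**Proposition 9.** *For a non-atomic invariant family, $L_n=\beta_n$ almost surely.*

*Proof.* Let $\operatorname{Ext}_T$ denote extremal length at time $T$. By its definition and its quasi-invariance,
$$\ell_T(\gamma)^2\le\operatorname{Area}(S)\operatorname{Ext}_T(\gamma)\le\operatorname{Area}(S)\,e^{2d_T}\operatorname{Ext}_0(\gamma).$$
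Hence $\beta_n\le L_n$.

Conversely, the configuration returns infinitely often to a compact set of configurations of distinct points. At these times the surface lies in a fixed thick part of Teichmüller space. By [CR], $e^{d_T}$ is then at most a constant times the largest hyperbolic length of a curve in a fixed finite filling family of simple closed curves.

At the same times, the hyperbolic length of a simple closed curve $\gamma$ is at most $C(1+\ell_T(\gamma))$. Indeed, its geodesic avoids fixed cusp neighbourhoods. So in the universal cover, nearest-point projection to this geodesic sends each of the corresponding horoballs to a set of bounded diameter. It therefore does the same to every lifted path of Riemannian length one. Hence $L_n\le\beta_n$. ∎
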